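\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsopn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\Sph}{\mathbb S^2}
\newcommand{\rex}{\rho^{ex}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}
\title[Robustness of solids with many equilibria]{The robustness of convex solids with many equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The robustness of a homogeneous convex solid is the smallest fraction of its volume that must be removed to decrease the number $N$ of its static equilibrium points. Domokos and L\'angi asked how robust a solid with given $N$ can be. We show that in $3$ dimensions the maximal robustness is of order $N^{-5/3}$. This concerns the full problem, in which the center of gravity moves with the truncation. For the decoupled problem with a fixed reference point we find the order in every equilibrium class: for $S$ stable and $U$ unstable points it is $\min\{S^{-5/3},U^{-2}\}$. The extremal order is attained by nearly spherical solids carrying a labyrinth of grooves, on which destroying a stable point creates many unstable ones. It follows that stable and unstable points do not play symmetric roles, which disproves a conjecture of Domokos and L\'angi.
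\end{abstract}
\maketitle

\section{Introduction}

The static equilibria of a homogeneous convex solid are the critical points of the distance of its boundary from its center of gravity. If they are nondegenerate, $S$ of them are stable and $U$ are unstable, then their total number is $N=2(S+U)-2$, and the solid belongs to the \emph{equilibrium class} $\{S,U\}$. V\'arkonyi and Domokos \cite{VD} proved that no class with $S,U\geq1$ is empty, and the classes have been used to describe pebbles \cite{DSSV}; for a survey, see \cite{LV}. Abrasion moves a pebble from one class to another. An arbitrarily small truncation can increase $N$ \cite{DLS}, but a definite amount of material has to be removed to decrease it. Domokos and L\'angi \cite{DL} called this amount, relative to the volume of the solid, its \emph{robustness}, and asked for its supremum $\rho_{S,U}$ in each class and for the most robust solids with given $N$.

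Since a truncation displaces the center of gravity, they also introduced \emph{external robustness}, in which the reference point is kept fixed. They determined its maximum in the plane. In $3$ dimensions they proved that $\rho_{1,2}=\rho_{2,1}=\rho_{2,2}=1$, asked whether $\rho_{S,U}=\rho_{U,S}$, and conjectured that $\rho_{2,n}=\rho_{n,2}=\rho_n$, where $\rho_n$ is the planar analogue. Replacing a solid by an inscribed polyhedron \cite{Macbeath} gives $\rho_{S,U}=O(1/N)$, and we know of no better earlier estimate for large $N$. If $N$ equilibria are spread evenly over a nearly spherical surface, then each of them is supported by a volume of order $N^{-2}$, so one might expect this to be the true order.

Our main result is that it is not. There are absolute constants $c,C>0$ such that, for all large even $N$,
\[
cN^{-5/3}\leq\max\{\rho_{S,U}:2(S+U)-2=N\}\leq CN^{-5/3}.
\]
More precisely, $\rho_{S,U}$ has order $S^{-5/3}$ whenever $S\geq U^{6/5}$, while $\rho_{S,U}\leq C_\eps U^{-12/7+\eps}$ for every $\eps>0$. Thus the question of symmetry has a negative answer, and the above conjecture is false. For external robustness we find the order in all classes: it is $\min\{S^{-5/3},U^{-2}\}$.

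The reason for the asymmetry is the following. An unstable point can be shaved off without side effects. To destroy a stable point we have to drain its basin, and the channel may sever many long ridges, each of which then carries a new unstable point. The lower bound comes from a solid designed to exploit this. The planar separator theorem \cite{LT,Frederickson} shows that no design does better. For the full problem we also have to move the center of gravity back to its place while creating few new equilibria, and we do this by cutting along a thin bundle of ridges.

In Section~\ref{sec:notations} we fix the notation and prove two general lemmas. Section~\ref{sec:lower} contains the construction. We treat external robustness in Section~\ref{sec:external} and full robustness in Section~\ref{sec:full}. Section~\ref{sec:remarks} collects remarks and the questions that remain open.

\section{Basic notations}\label{sec:notations}

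Convex bodies lie in $\mathbb R^3$ and, unless they are competitors in Definition~\ref{defn:rob}, contain the origin $o$ in their interiors. The radial and support functions of $K$ on the unit sphere $\Sph$ are $r_K$ and $h_K$, and $u_K=\log r_K$. We write $r,h,u$ for the functions of $K$, and $r',u'$ for those of $K'$. Distances on $\Sph$ are angular. The letters $c,C$ denote positive constants whose values may change from line to line. Standard facts about convex bodies can be found in \cite{Schneider}.

A point $q\in\bd K$ is an \emph{equilibrium point} with respect to $p$ if the plane through $q$ perpendicular to $q-p$ supports $K$. We call $K$ \emph{nondegenerate} with respect to $p$ in two cases: if $\bd K$ is $C^\infty$-class and the distance from $p$ is a Morse function on it, or if $K$ is a polyhedron and each equilibrium point lies in the relative interior of the intersection of $K$ with the corresponding plane. The \emph{stable} and \emph{unstable} points are the local minima and maxima of the distance. The class $\{S,U\}$ consists of the nondegenerate bodies with $S$ stable and $U$ unstable points with respect to the center of gravity, which we place at $o$.

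\begin{defn}[\cite{DL}]\label{defn:rob}
The \emph{robustness} $\rho(K)$ of $K\in\{S,U\}$ is the infimum of $\vol(K\setminus K')/\vol K$ over the nondegenerate convex bodies $K'\subset K$ that have fewer equilibrium points than $K$, counted with respect to the center of gravity of $K'$. If they are counted with respect to $o$, we obtain the \emph{external robustness} $\rex(K)$. An empty infimum is $1$. The suprema of these quantities over $\{S,U\}$ are $\rho_{S,U}$ and $\rex_{S,U}$.
\end{defn}

The intermediate bodies in our proofs are degenerate, and we count their extrema as follows.

\begin{defn}
A finite set in $\Sph$ \emph{marks the minima} of $K$ if it meets every component of every set $\{u<t\}$. It \emph{marks the maxima} if it meets every component of every set $\{u>t\}$. The least sizes of such sets are $S(K)$ and $U(K)$, and $M(K)=S(K)+U(K)$.
\end{defn}

If $K$ is nondegenerate with respect to $o$, these are the numbers of its stable and unstable points, and it has $2M(K)-2$ equilibria.

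Let $\mu$ be the probability measure on $\Sph$ with density $r^3/(3\vol K)$. For $K'\subset K$ we have
\begin{equation}\label{eq:cost}
\vol(K\setminus K')\leq3\vol K\int(u-u')\,d\mu.
\end{equation}
Since $K$ contains its chords, if $\dist(x,y)\leq\sigma\leq1$, then
\begin{equation}\label{eq:chord}
u\geq\min\{u(x),u(y)\}-\sigma^2\quad\text{on the geodesic segment }[x,y].
\end{equation}

A \emph{cut} with normal $\nu\in\Sph$ intersects $K$ with a half space $\{\langle z,\nu\rangle\leq t\}$, where $t>0$. Its \emph{depth} is $\log(h(\nu)/t)$, and it lowers $u$ by at most this amount. Its \emph{shadow} is the radial projection of the closed cap that is cut off; this is a convex subset of $\Sph$. A compact connected family of cuts with the same $t$ increases $S(K)$ by at most one, because the sublevel sets of the radial function of the intersection of the half spaces are connected neighborhoods of the set of normals.

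Let $z$ lie in the shadow of a cut with normal $\nu$ and depth $\delta$, and let $\nu'$ be an outer unit normal of $K$ at $r(q)q$. Then $r(z)\langle z,\nu\rangle\geq e^{-\delta}r(q)\langle q,\nu\rangle$ and $r(z)\langle z,\nu'\rangle\leq r(q)\langle q,\nu'\rangle$. Let a bar denote central projection to the tangent plane of $\Sph$ at $\nu$, with $\nu$ as origin. If $q$ and $\nu'$ lie in the open hemisphere around $\nu$, we obtain
\begin{equation}\label{eq:thales}
1+\langle\bar z,\bar\nu'\rangle\leq e^\delta\,(1+\langle\bar q,\bar\nu'\rangle).
\end{equation}

The next operation shaves off the unmarked peaks. The planar truncation in \cite[Theorem 1]{DL} is a special case of it.

\begin{lem}\label{lem:shave}
For a finite nonempty set $Z\subset\Sph$, let $u^Z(x)=\sup_\gamma\min_\gamma u$, where $\gamma$ runs over the paths from $x$ to $Z$. Then $u^Z$ is the logarithm of the radial function of a convex body $K^Z\subset K$. This body depends continuously on $K$, and $U(K^Z)\leq|Z|$, $S(K^Z)\leq S(K)$.
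\end{lem}

\begin{proof}
The function $u^Z$ is continuous, and $\{u^Z>t\}$ is the union of the components of $\{u>t\}$ that meet $Z$. Thus $Z$ marks its maxima. Clearly, $\max|u^Z-v^Z|\leq\max|u-v|$.

Let $a,b\in K^Z$ and $o\neq z\in[a,b]$. The norm is at least $|z|$ on one of the segments $[z,a]$, $[z,b]$. Projecting this segment to $\Sph$ shows that $u^Z(z/|z|)\geq\log|z|$. Hence $K^Z$ is convex.

Finally, let $u^Z(x)<t'<t$. If $u(x)>t'$, then the component of $\{u>t'\}$ containing $x$ misses $Z$, so $u^Z\leq t'$ on its closure, and $u=t'$ on its boundary. Therefore every component of $\{u^Z<t\}$ contains a component of $\{u<t\}$.
\end{proof}

We call $K$ \emph{regular} if $\bd K$ is real analytic and positively curved, and $u$ is a Morse function. The next lemma returns us to nondegenerate bodies. For the simplification of functions on surfaces without a convexity constraint, see \cite{BLW}. Correcting the center of gravity in a region free of equilibria is an idea used in \cite{Langi}.

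\begin{lem}\label{lem:smooth}
Let $L$ be a convex body with $M(L)<\infty$.
\begin{itemize}
\item[(a)] $L$ is a Hausdorff limit of regular bodies $K$ with $S(K)\leq S(L)$ and $U(K)\leq U(L)$.
\item[(b)] For $\lambda>0$, define the convex body $L^\lambda$ by $1/r_{L^\lambda}=1/r_L+\lambda$. Assume that $L$ is not a ball centered at $o$, and that the center of gravity of $L^\lambda$ is $o$. Then $L^\lambda$ is a limit of smooth nondegenerate bodies with center of gravity $o$ that satisfy the same two inequalities.
\end{itemize}
\end{lem}

\begin{proof}
Call a positive function $f$ on $\Sph$ \emph{convex} if its $1$-homogeneous extension is convex, and \emph{strictly convex} if it is smooth and $\nabla^2f+fI>0$. Let $f_0$ be convex, and let a finite set $Z$ meet all components of its sublevel sets. Let $f$ be a strictly convex Morse function with $\max|f-f_0|<\delta$ and with more than $|Z|$ local minima. We claim that there is another such approximation of $f_0$, with one local minimum fewer and the same number of local maxima.

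We may assume that the critical values of $f$ are distinct. For a local minimum $p$, let $X_p$ be the largest component of a set $\{f<t\}$ that contains $p$ and no other local minimum. These sets are disjoint, so one of them, say $X=X_p$ at level $t$, misses $Z$. Put $\delta'=\max|f-f_0|$. Then $f_0\geq t-\delta'$ on $X$, since otherwise $X$ would contain a component of $\{f_0<t-\delta'\}$. Hence raising $f$ to $t$ on $X$ keeps it within $\delta'$ of $f_0$.

At a saddle $q$ of level $t$, the set $X$ touches another component of $\{f<t\}$. Take a gradient-like vector field $V$ without saddle connections such that, in Morse coordinates at $q$, we have $f=t+x^2-y^2$ and $V=x\partial_x-y\partial_y$. Exactly one orbit $T$ joins $p$ to $q$. Let $\chi=\psi(\log(x^2+y^2))$ be equal to $0$ near $q$ and to $1$ outside a small disk, where $\psi$ is nondecreasing and $\psi',\psi''$ are small. Put $f_1=t+\chi(f-t)$. Then $Vf_1\geq0$, and $f_1$ is strictly convex, because
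\[
\nabla^2f_1+f_1I=\chi(\nabla^2f+fI)+(1-\chi)tI+O(|\psi'|+|\psi''|).
\]
Let $f_2=t$ on $X$ and $f_2=f_1$ elsewhere. Locally $f_2$ equals $f_1$ or $\max\{f_1,t\}$, so it stays convex after subtracting a small constant. Moreover, $Vf_2\geq0$ almost everywhere, and $f_2$ is constant near the closure of $T$.

By the rearrangement and cancellation theorems \cite[Theorems 4.1 and 5.4]{Milnor}, we can change $V$ in an arbitrarily small neighborhood of the closure of $T$ to a gradient-like field $V'$ of a Morse function $g$. The critical points of $g$ are those of $f$ other than $p$ and $q$, and $g-f$ is constant near each of them. For small $\alpha>0$ the function $f_2+\alpha g$ is convex, even after subtracting a small constant. Near each critical point of $g$ it is a positive multiple of $f$ plus a constant, and elsewhere $V'(f_2+\alpha g)\geq\alpha V'g>0$ almost everywhere. Averaging it over rotations close to the identity gives a strictly convex Morse function with the same numbers of critical points of each index as $g$. This proves the claim.

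Next, $S(L)$ points suffice to meet all components of the sublevel sets of $h_L$. Indeed, for $r_L(x)<t$ the set $Y(x)=\{y:h_L(y)<t\langle x,y\rangle\}$ is convex, open and contained in $\{h_L<t\}$. It contains the outer normals at $r_L(x)x$, and it contains $x$ if $h_L(x)<t$. As $x$ moves along a path in $\{r_L<t\}$, these sets stay in one component of $\{h_L<t\}$. So we may replace each marking point by an outer normal there.

To prove (a), apply the claim repeatedly with $f_0=1/r_L$, until the approximating body has at most $U(L)$ unstable points. The radial and support functions of a smooth, positively curved body have the same critical points and indices. So we can continue with the support function of this body and $f_0=h_L$, until there are at most $S(L)$ stable points. A $C^2$-small perturbation makes the body analytic.

In (b), the function $1/r_L$ is not constant, so it has a nonzero gradient at some point. By convexity, there is a disk $D$ on which the gradients of all smooth convex functions close enough to $1/r_L$ are bounded away from zero. Choose smooth functions $\phi_1,\phi_2,\phi_3\geq0$ concentrated near three linearly independent points of $D$. Let $f=1/r_K$ with $K$ from (a). For $a\in\mathbb R^3$ in a neighborhood of $o$ that does not depend on $K$, the function $f_a=f+\lambda+\sum a_j\phi_j$ is strictly convex and has the same critical points as $f$. The first moment of the body with radial function $1/f_a$ is $\frac14\int f_a^{-4}x\,dx$. As $K\to L$, this map of $a$ converges in $C^1$ to a map that vanishes at $a=o$ and has an invertible derivative there. Hence it has a zero tending to $o$.
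\end{proof}

After a slight shrinking, the approximating bodies lie inside the body they approximate. Strict local extrema survive small perturbations, so if $L$ is nondegenerate, then close approximations in (a) have exactly $S(L)$ stable and $U(L)$ unstable points.

For a regular body $K$, the \emph{trajectory} of $x\in\Sph$ is its forward orbit under $\nabla u$. For almost every $x$ it converges to a local maximum. Let $K'\subset K$, and let $Z$ contain the local maxima of $u$. Then $(u')^Z\geq u-\max(u-u')$. We also have $(u')^Z(x)=u(x)$ for almost every $x$ along whose trajectory $u'\geq u(x)$. A \emph{cell} is a compact set on which $u'=u$; we \emph{mark} it by adding to $Z$ a point of it where $u$ is largest. If $u'\geq u(x)$ on the trajectory of $x$ up to a point $y$ of a marked cell of diameter at most $\sigma\leq1$, then \eqref{eq:chord} gives
\begin{equation}\label{eq:shield}
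(u')^Z(x)\geq\min\{u(x),u(y)-\sigma^2\}.
\end{equation}
We call $u(x)-(u')^Z(x)$ the \emph{loss} at $x$.

\section{Solids with large robustness}\label{sec:lower}

This section is devoted to the lower bound.

\begin{thm}\label{thm:lower}
If $S+U$ is sufficiently large, then the class $\{S,U\}$ contains a smooth body $K$ for which both $\rho(K)$ and $\rex(K)$ are at least $c\min\{S^{-5/3},U^{-2}\}$.
\end{thm}

We first describe a degenerate model $L$. Put
\[
n=\max\{S,U\},\quad\eta=\min\{n^{-5/3},U^{-2}\},\quad w=\frac1{100\sqrt n},\quad\ell=w^{5/3},\quad m=\Big\lceil\frac w\ell\Big\rceil.
\]
Note that $\eta=\min\{S^{-5/3},U^{-2}\}$. Wind the strip $[0,\sqrt n]\times[-20w,20w]$ around $\Sph$ by sending $(x,y)$ to the point of longitude $x$ and latitude $y+10wx$. For large $n$ this map is injective, changes the lengths of curves by less than one percent, and has its image between the latitudes $-0.01$ and $0.11$. We identify the strip with its image. Let
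\[
p_i=(20wi,0)\quad(1\leq i\leq n),\qquad\phi(x)=\max_i\,(4w-|x-20wi|)_+.
\]
The points $p_i$ lie in the left half of the strip.

We choose $S$ disks on $\Sph$, called \emph{dimples}, and $U$ disks, called \emph{bumps}, all pairwise disjoint. Four of them are \emph{large}: they have radii in $[1/20,1/10]$, and their centers $e_1,\ldots,e_4$ are the vertices of a regular tetrahedron, at latitudes $\pm\arcsin(1/\sqrt3)$. The large disks are dimples if $S\geq U$, and bumps otherwise. The other dimples have radius $w$ and centers $p_1,\ldots,p_{S'}$, where $S'$ is $S-4$ or $S$. The other bumps have radius $c\eta^{1/4}$ and lie below latitude $-1$; there is room for them since $U\eta^{1/2}\leq1$.

The \emph{comb} $T$ consists of the $2m$ graphs
\[
y=\pm(\phi(x)+10j\ell),\qquad0\leq x\leq\sqrt n,\quad1\leq j\leq m,
\]
the vertical segment joining their right endpoints, and the segment from $p_{S'}$ to $(\sqrt n,0)$. A \emph{finger} is the region between two consecutive graphs on the same side of the $x$-axis. Let $L$ be the intersection of the half spaces $\{\langle z,y\rangle\leq H(y)\}$ over all $y\in\Sph$ outside the open bumps. Here $H=\cos\varrho$ at the center of a dimple of radius $\varrho$, $H=\cos\ell$ at the other points of $T$, and $H=1$ elsewhere.

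On a bump $D$ we have $r_L=\sec\dist(\cdot,\bd D)$. Outside the bumps, $r_L$ is the minimum of $1$, of $\cos\ell\,\sec\dist(\cdot,T)$, and of the functions $\cos\varrho\,\sec\dist(\cdot,p)$ belonging to the dimples, each taken where it is less than $1$. The comb is a tree, its graphs are more than $6\ell$ apart, and it meets only the dimple around $p_{S'}$. Hence for $t<1$ the set $\{r_L\leq t\}$ is a disjoint union of closed topological disks, possibly reduced to points, each containing the center of a dimple. Its complement is therefore connected. For $t>1$ the set $\{r_L\geq t\}$ consists of disks concentric with bumps. It follows that $S(L)\leq S$ and $U(L)\leq U$.

\begin{lem}\label{lem:labyrinth}
There is a constant $c_1>0$ with the following property. Let $\tau=c_1\eta$, and let $K'\subset L$ be a convex body with $\vol(L\setminus K')\leq\tau$ that is nondegenerate with respect to a point $G$ with $|G|\leq\tau$. Then, if $n$ is large, $K'$ has at least $S+U$ stable and unstable points in total with respect to $G$.
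\end{lem}

\begin{proof}
We count the local extrema of $F(x)=|r'(x)x-G|$, which satisfies $|F-r'|\leq\tau$. Since $\eta\leq C\ell^2$, we can make $\tau/\ell^2$ as small as we wish by the choice of $c_1$.

On the boundary of a bump, $F\leq1+\tau$. The part of $L$ over the bump and outside the ball of radius $1+2\tau$ has volume at least $c\eta>\tau$, so some of it belongs to $K'$. Thus every bump contains a local maximum of $F$. Since $K'$ is close to $L$, every large dimple contains a local minimum.

Call a small dimple \emph{protected} if $F>\cos w+\tau$ on the circle of radius $6w$ around its center $p_i$. As $F(p_i)\leq\cos w+\tau$, there is then a local minimum inside this circle. If all small dimples are protected, we are done.

Suppose that the dimple around $p_i$ is not protected. Then $r'(z)\leq\cos(0.9w)$ at a point $z$ of its circle. Let $\nu$ be an outer normal of $K'$ at $r'(z)z$, and let $\alpha=\dist(z,\nu)$. Move from $z$ towards $\nu$ by $\min\{\alpha,w/2\}$, and let $D_i$ be the disk of radius $w/2$ around the point obtained. Its points are within $\max\{\alpha,w/2\}$ of $\nu$. Hence on $D_i$ we have
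\[
r'\leq\frac{\cos(0.9w)}{\cos(w/2)}\leq1-\frac{w^2}4.
\]
The points of $D_i$ are at distance between $5w$ and $7w$ from $p_i$, so $r_L\geq\cos\ell$ on $D_i$. Thus a volume of at least $cw^4$ is removed over $D_i$. These disks are disjoint and $w^4m\geq\ell^2$, so the number of unprotected dimples is at most $C\tau/w^4\leq m/40$.

Fix one disk $D_i$. It contains a vertical segment that crosses at least $m/20$ fingers. Consider the parts of these fingers to the right of the segment. They have disjoint interiors, and $F\leq\cos\ell+\tau$ on their boundaries. Each of them has length at least $\sqrt n/2$. So over each, the part of $L$ outside the ball of radius $\cos\ell+2\tau$ has volume at least $c\ell^3\sqrt n\geq c\ell^2/m$. For all but $C\tau m/\ell^2\leq m/40$ of them, some of this volume belongs to $K'$, and there $F$ has a local maximum. These at least $m/40$ additional maxima make up for the unprotected dimples.
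\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A large disk of radius $\varrho_i$ changes the first moment of the unit ball by $\pm b(\varrho_i)e_i$, where $b$ is continuous and strictly increasing. The other features change it by $o(1)$ as $n\to\infty$. For $|\xi|\leq1$, choose the radii so that $b(\varrho_i)=b(0.075)+c\langle\xi,e_i\rangle$. If $\lambda$ is small, the first moment of $L^\lambda$ is $\pm\frac43c\,\xi+o(1)$. By Brouwer's theorem it vanishes for some $\xi$.

Lemma~\ref{lem:smooth}(b) now gives a smooth nondegenerate body $K\subset L$ with center of gravity $o$, $S(K)\leq S$, $U(K)\leq U$ and $\vol(L\setminus K)\leq\tau/2$. By Lemma~\ref{lem:labyrinth}, $K\in\{S,U\}$. If $K'\subset K$ and $\vol(K\setminus K')\leq\tau/2$, then the center of gravity of $K'$ is within $\tau$ of $o$. So the lemma applies to $K'$ with either reference point.
\end{proof}

\section{External robustness}\label{sec:external}

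For a fixed reference point, Theorem~\ref{thm:lower} is sharp in every class.

\begin{thm}\label{thm:external}
If $S+U$ is sufficiently large, then
\[
c\min\{S^{-5/3},U^{-2}\}\leq\rex_{S,U}\leq C\min\{S^{-5/3},U^{-2}\}.
\]
\end{thm}

We deduce this from the following lemma. Its parameters $\beta$ and $\theta$ are needed only in Section~\ref{sec:full}.

\begin{lem}\label{lem:kill}
Let $K$ be regular, and let $P$ be a set of $n$ local extrema of $u$ of the same type, where $n$ is large. Assume that $|\langle p,e\rangle|\leq\beta$ and $r(p)\leq t$ for all $p\in P$, where $e\in\Sph$ and $n^{-1/2}\leq\beta\leq1$. Assume also that $\mu\{r\leq2t\}\leq\theta$. Let $k\leq n^{2/3}$ be a positive integer. Then there is a convex body $K'\subset K$ with $M(K')\leq M(K)-k$ and
\[
\frac{\vol(K\setminus K')}{\vol K}\leq
\begin{cases}
C\beta\theta k/n^2&\text{for maxima},\\
C(n^{-5/3}+\beta\theta k/n^2)&\text{for minima}.
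\end{cases}
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:external}]
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, approximate the body by a regular one and apply Lemma~\ref{lem:kill} with $\beta=\theta=k=1$. Use the maxima if $U\geq S^{5/6}$, and the minima otherwise. Lemma~\ref{lem:smooth}(a) makes the resulting body nondegenerate.
\end{proof}

In the proof of the lemma we use Frederickson's form of the separator theorem of Lipton and Tarjan \cite{Frederickson,LT}; see also \cite[Theorem 1]{KMS}.

\begin{thm}[Frederickson]\label{thm:division}
Let a planar graph have $v$ vertices, and let $C\leq R\leq v$. Then its edges can be covered by at most $Cv/R$ subgraphs, called regions, each having at most $R$ vertices, of which at most $C\sqrt R$ belong to other regions as well.
\end{thm}

The shared vertices are the \emph{boundary} vertices of a region, and the others are \emph{interior}.

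\begin{proof}[Proof of Lemma~\ref{lem:kill}]
For $p\in P$, let $p'$ be a nearest other point of $P$, and let $w_p=\dist(p,p')$. The disks of radius $w_p/2$ around the points $p$ are disjoint, so $\sum\min\{w_p,\beta\}^2\leq C\beta$. Put $w=\sqrt{\beta/n}$. Then $w_p\leq Cw$ for at least $3n/4$ points, and we consider only these. A point is the nearest neighbor of at most six others. Hence from any subset of $P$ we can select a fixed proportion for which the pairs $\{p,p'\}$ are disjoint. The supporting plane at $p'$ gives $r(p')\geq r(p)\cos w_p$.

Assume first that $P$ consists of maxima. Let $B_p$ be the set of points whose trajectories converge to $p$. These sets are disjoint subsets of $\{r\leq t\}$. So we can find a set $J$ of $k$ points, with disjoint pairs, such that $\mu(B_p)\leq4\theta/n$ for $p\in J$. Let $Z$ consist of the maxima outside $J$. For $p\in J$ we have $p'\in Z$, and by \eqref{eq:chord}, $u\geq u(p)-2w_p^2$ on $[p,p']$. Thus $u-u^Z\leq2w_p^2$ on $B_p$, and $u=u^Z$ almost everywhere else. By \eqref{eq:cost} and Lemma~\ref{lem:shave}, the body $K^Z$ satisfies our requirements.

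Now let $P$ consist of minima. We may assume that $k\geq n^{1/3}$, since increasing $k$ to this size affects only the constant. Assign to $p$ the cut with normal $p$ and depth $2w_p^2$. Since $\cos^2w_p>e^{-2w_p^2}$, this cut lowers $u(p')$. Suppose that we perform the cuts of a set $J$ with disjoint pairs. The sublevel sets of each cutting half space are disks around $p$. So the old minima, without the points $p'$ for $p\in J$, mark the minima of the new body, and $S$ decreases by at least $|J|$. We have to choose $J$ so that few new maxima remain after a cheap shaving.

\emph{Step 1, the sizes of the shadows.}
Let $z$ be a point of the shadow of $p$ farthest from $p$, and let $L_p=\dist(p,z)\geq w_p$. Let $q\in P\setminus\{p\}$ be at distance $a\leq1$ from $p$, and let $\varphi$ be the angle between $q$ and $z$ at $p$. By \eqref{eq:thales} with $\nu'=q$, and since $w_p\leq a$, we have $\tan L_p\cos\varphi\leq Ca$. Therefore the Voronoi cell $V_p$ of $p$ with respect to $P$ contains the point at distance $cL_p$ from $p$ in the direction of $z$. It is convex and contains the disk of radius $w_p/2$ around $p$. Consequently,
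\begin{equation}\label{eq:voronoi}
\area\{x\in V_p:\dist(x,p)\leq\lambda\}\geq cw_p\lambda\qquad(w_p\leq\lambda\leq L_p).
\end{equation}
It follows that $\sum w_p\min\{L_p,\beta\}\leq C\beta$. Select $cn$ points with disjoint pairs for which $w_p\min\{L_p,\beta\}\leq Cw^2$.

Put $\sigma=n^{-5/6}$. If $k$ of the selected points have $w_p\leq\sigma$, perform their cuts and shave with $Z$ the set of maxima of $u$. The loss is at most $2\sigma^2$ everywhere, and we are done.

Otherwise, $cn$ selected points have $w_p>\sigma$. For these, $L_p\geq\beta$ is impossible, as it would give $w_p\leq C/n$. So $w_pL_p\leq Cw^2$. For some integer $j$, there are $n'\geq c2^{-|j|/4}n$ of these points with $L/2<L_p\leq L$, where $L=2^jw$. We keep only them. Their cuts have depth at most $\delta=C4^{-|j|}w^2$. As $\delta\geq\sigma^2$, we have $2^{|j|}\leq Cn^{1/3}$. With $m=L/\sigma$, this gives
\[
n'\geq cn^{11/12},\qquad L\leq Cn^{-1/6},\qquad1\leq m\leq2^{|j|}n^{1/3}\leq Cn^{2/3}.
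\]

\emph{Step 2, a planar graph.}
Draw circles of a common radius in $[2L,3L]$ around the $n'$ points. We choose the radius so that no two circles are tangent, no three are concurrent, and the normal derivative of $u$ does not vanish identically on any of them. By analyticity, a trajectory meets the circles finitely many times in finite time. By \eqref{eq:voronoi}, each circle meets at most $Cm$ others. Divide the circles into open arcs of length at most $\sigma$ by nodes, which include all intersection points, so that each circle has between $m$ and $Cm$ arcs.

The arcs and nodes are the vertices of a graph $\Gamma$. Each arc is joined to its endpoints, and two vertices are also joined if some trajectory visits them consecutively. This graph is planar. Indeed, choose one piece of a trajectory for each edge of the second kind; these pieces cross neither each other nor the circles. Then contract a compact part of each arc, containing the endpoints of the pieces on it, to a point.

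Let $k'=\max\{k,m\}$, and apply Theorem~\ref{thm:division} to $\Gamma$ with $R=Amk'$, where $A$ is a large absolute constant. There are at most $Cn'/(Ak')$ regions, and at most $Cmn'/\sqrt R\leq Cn'/\sqrt A$ boundary vertices in all. Each vertex lies on at most two circles. So at least $n'/2$ circles are \emph{intact}, that is, they contain no boundary vertex. All vertices of an intact circle are interior to a single region.

For a region $\mathcal R$, let $J_{\mathcal R}$ be the set of the centers of its intact circles. Let $W_{\mathcal R}$ consist of the disks bounded by these circles, and of the points whose trajectory first meets the union of all circles at an interior vertex of $\mathcal R$. Congruent disks meet only if their circles do, so the disks of different regions are disjoint. Hence each point lies in at most two sets $W_{\mathcal R}$. The regions with fewer than $cAk'$ intact circles contain at most $n'/4$ of them altogether. Averaging over the other regions, we find one for which $J=J_{\mathcal R}$ and $W=W_{\mathcal R}$ satisfy
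\[
cAk'\leq|J|\leq Ak',\qquad\mu(W\cap\{r\leq2t\})\leq8\theta|J|/n'.
\]

\emph{Step 3, the truncation.}
Perform the cuts of $J$. The closures of the boundary vertices of $\mathcal R$ that lie outside the open disks around $J$ are cells. Mark them and the maxima of $u$, and shave. This changes $M$ by at most $C\sqrt R-|J|\leq C\sqrt A\,k'-cAk'\leq-k$.

The loss is at most $\delta$ everywhere. It is zero where $r>2t$, because such trajectories miss the shadows. Let $x\notin W$, and suppose that its trajectory meets a shadow. Then it meets an intact circle of $\mathcal R$. The vertices that it visits form a walk in $\Gamma$ which does not start in the interior of $\mathcal R$. So before reaching such a circle, it visits a boundary vertex of $\mathcal R$. By \eqref{eq:shield}, the loss at $x$ is at most $\sigma^2$.

Since $k'\leq2^{|j|}k$, inequality \eqref{eq:cost} bounds the relative volume removed by
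\[
3\sigma^2+\frac{C\delta\theta k'}{n'}\leq3n^{-5/3}+C2^{-3|j|/4}\,\frac{\beta\theta k}{n^2}.\qedhere
\]
\end{proof}

\section{Full robustness}\label{sec:full}

We now allow the center of gravity to move.

\begin{thm}\label{thm:full}
For all $S,U\geq1$ and every $\eps>0$, we have
\[
\rho_{S,U}\leq CS^{-5/3}\qquad\text{and}\qquad\rho_{S,U}\leq C_\eps U^{-12/7+\eps}.
\]
\end{thm}

Together with Theorem~\ref{thm:lower}, and since $12/7>5/3$, this yields our main result.

\begin{cor}\label{cor:main}
The supremum of the robustness of the solids with $N$ equilibrium points lies between $cN^{-5/3}$ and $CN^{-5/3}$ for all large even $N$. Furthermore, $cS^{-5/3}\leq\rho_{S,U}\leq CS^{-5/3}$ if $S$ is large and $S\geq U^{6/5}$.
\end{cor}

By a theorem of Sas \cite{Sas}, every plane convex body contains an $(n-1)$-gon that misses at most $C/n^2$ of its area. A polygon has at most one stable point on each side, so $\rho_n\leq C/n^2$. Thus Conjecture 3 of \cite{DL} fails in a strong sense.

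\begin{cor}\label{cor:conj}
As $n\to\infty$, both $\rho_{n,2}/\rho_{2,n}$ and $\rho_{n,2}/\rho_n$ tend to infinity.
\end{cor}

In the rest of this section we fix $0<\eps\leq1/200$. The number $\omega>0$ is sufficiently small, the symbol $o(\cdot)$ refers to $\omega\to0$, and constants may depend on $\eps$. Let $E$ be an ellipsoid centered at $o$, with semi-axes $a_1\geq a_2\geq a_3$, norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. We call $E$ \emph{thin} if $a_3\leq\omega^{1/5-\eps}a_1$, and we set
\[
k_0=\begin{cases}\omega^{-3/10-2\eps}&\text{if $E$ is thin},\\ \omega^{-1/6-4\eps}&\text{otherwise}.\end{cases}
\]

\begin{lem}\label{lem:balance}
Let $K$ be regular with $E\subset K\subset12E$, and let its center of gravity $G$ satisfy $\|G\|\leq\omega/3000$. Then there is a smooth nondegenerate body $K'\subset K$ with center of gravity $o$ such that $\vol(K\setminus K')\leq C\omega\vol K$ and $M(K')\leq M(K)+k_0$.
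\end{lem}

The body $K'$ is obtained by removing counterweights at a few places. The next lemma provides one of them.

\begin{lem}\label{lem:weight}
Let $K$ be regular with $E\subset K\subset12E$, let $\|e\|=1$, and let $x^*$ be a point of $K$ farthest from $-144e$ in the norm $\|\cdot\|$. Then there are a compact set $\Omega\subset\Sph$, a number $t>0$ and a continuous family of convex bodies $K_s$, $0\leq s\leq1$, with $\frac12K\subset K_s\subset K=K_0$, that have the following properties.
\begin{itemize}
\item[(i)] For $x\in\Omega$ we have $r(x)\leq2t$ and $\|r(x)x-x^*\|\leq1/20$.
\item[(ii)] $K_s$ is obtained by $o(k_0)$ connected families of cuts, each at a constant distance from $o$, with shadows in $\Omega$. Moreover, $\vol(K\setminus K_1)\geq\omega\vol K$.
\item[(iii)] Put $\sigma=\omega^{1/2+\eps}a_1/t$. There are $o(k_0)$ subsets of $\Omega$, which are cells for every $K_s$, such that the following holds for all $s$ and all $x\notin\Omega$. Either $u_{K_s}\geq u(x)$ on the whole trajectory of $x$, or this is true up to a point $y$ of a cell of diameter $\lambda\leq1$ with $u(y)-\lambda^2\geq u(x)-\sigma^2$.
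\end{itemize}
\end{lem}

We derive the theorem from Lemma~\ref{lem:balance}, then Lemma~\ref{lem:balance} from Lemma~\ref{lem:weight}, and prove Lemma~\ref{lem:weight} last.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Let $K\in\{S,U\}$. Since $-K\subset3K$, John's theorem for $K\cap(-K)$ gives an ellipsoid with $2E\subset K\subset11E$. Replace $K$ by a close regular approximation. For the first bound we work with the $n=S$ minima, and take $\eps=1/200$ and $\omega=An^{-5/3}$, where $A$ is a large constant. For the second we work with the $n=U$ maxima, and define $\omega$ by $\omega^{7/6+5\eps}=n^{-2}$. We may assume that $n$ is large. In both cases
\begin{equation}\label{eq:budget}
\omega^{-1/6-4\eps}n^{-2}=o(\omega),\qquad k_0=o(n^{2/3}).
\end{equation}

We apply Lemma~\ref{lem:kill} with $k=\lfloor k_0\rfloor+1$. If $E$ is not thin, we take $\beta=\theta=1$. If $E$ is thin, put $\tau=\omega^{1/5-\eps}$, and divide the extrema into three groups by comparing $r$ with $\tau^{2/3}a_1$ and $\tau^{1/3}a_1$. We use the largest group. Let $e$ be the direction of the shortest axis of $E$. We have $|\langle x,e\rangle|\leq12a_3/r(x)$ for all $x$, and $\mu\{r\leq2t\}\leq Ct/a_1$ for all $t$. So, up to constant factors, the pair $(\beta,\theta)$ can be taken as $(1,\tau^{2/3})$, $(\tau^{1/3},\tau^{1/3})$ or $(\tau^{2/3},1)$ in the three groups. In each case $\beta\geq n^{-1/4}$ and $\beta\theta\leq C\tau^{2/3}$. Thus $\beta\theta k\leq C\omega^{-1/6-4\eps}$, whether or not $E$ is thin.

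By \eqref{eq:budget}, we obtain a body with $M\leq S+U-k$ by removing the relative volume $o(\omega)$ in the case of maxima, and at most $C\omega/A+o(\omega)$ in the case of minima. If $A$ is large, a regular approximation of this body satisfies the hypotheses of Lemma~\ref{lem:balance}. That lemma gives a nondegenerate body with center of gravity $o$ and $M<S+U$. Hence $\rho(K)\leq C\omega$. As $\eps\to0$, the exponent $2/(7/6+5\eps)$ tends to $12/7$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
A point $x^*$ as in Lemma~\ref{lem:weight} satisfies $\|x^*+144e\|\geq145$ and $\|x^*\|\leq12$, so $(x^*,e)\geq1/2$. Among all these points choose a maximal system $x_1,\ldots,x_q$ with mutual $\|\cdot\|$-distances at least $1/8$. Then $q\leq C$, and whenever $\|\xi\|=1$, we have $(x_i,\xi)\geq3/8$ for some $i$. Lemma~\ref{lem:weight} gives pairwise disjoint sets $\Omega_i$, numbers $t_i,\sigma_i$ and families $K^i_s$.

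Let $\pm a$ be the endpoints of the longest axis of $\frac12E$. Let $Z$ consist of the maxima of $u$, of the marking points of all cells, and of the directions of $\pm a$. For $s\in[0,1]^q$ put
\[
L_s=\Big(\bigcap_iK^i_{s_i}\Big)^Z.
\]
This body depends continuously on $s$, and $M(L_s)\leq M(K)+o(k_0)$.

Let $x$ lie outside all sets $\Omega_i$ with $s_i>0$. Follow its trajectory to the first of the points $y$ given by (iii) for these indices, if there is one. By \eqref{eq:shield}, for almost every such $x$ the loss is zero, or else for some $i$ it is at most $\sigma_i^2$ and $r(x)\leq2t_i$. If the loss is positive, then $z=r(x)x$ satisfies $|\langle z,a\rangle|\leq|z|^2$. Indeed, otherwise the norm would increase along the segment from $z$ to $a$ or to $-a$. So $z$ lies in the slab $|\langle z,a\rangle|\leq4t_i^2$, and these points $x$ form a set of $\mu$-measure at most $Ct_i^2/a_1^2$. By \eqref{eq:cost}, the relative volume removed outside the sets $\Omega_i$ with $s_i>0$ is at most
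\begin{equation}\label{eq:far}
C\sum_i\sigma_i^2t_i^2/a_1^2\leq C\omega^{1+2\eps}=o(\omega).
\end{equation}

Let $v_i(s)$ be the volume of the part of $K\setminus L_s$ over $\Omega_i$, divided by $\vol K$. Then $v_i=o(\omega)$ if $s_i=0$, and $v_i\geq\omega$ if $s_i=1$. Choose $\lambda>0$ so small that $\vol(L_s\setminus L_s^\lambda)=o(\omega)\vol K$ for all $s$. Let $g(s)$ be the first moment of $L_s^\lambda$, divided by $\vol K$. For $\xi\in E$ put
\[
b_i(\xi)=\frac\omega{20}\Big((x_i,\xi)-\frac18\Big)_+<\omega.
\]
Send $(s,\xi)\in[0,1]^q\times E$ to the point with coordinates $s_i+b_i(\xi)-v_i(s)$ and $\xi+g(s)$, and then project each coordinate to the nearest point of $[0,1]$ or of $E$, using $\|\cdot\|$ in the latter case. By Brouwer's theorem, this map has a fixed point $(s,\xi)$.

At the fixed point $s_i\neq1$, and either $v_i=b_i$, or $s_i=0$ and $b_i\leq v_i$. In both cases $v_i=b_i+o(\omega)$. Hence $\vol(K\setminus L_s)\leq C\omega\vol K$, and in particular $L_s\supset\frac12K$.

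If $g(s)\neq o$, then $\|\xi\|=1$ and $(g(s),\xi)>0$. But if $b_i>0$, then by (i) every point $z$ removed over $\Omega_i$ has $(z,\xi)\geq\frac12(\frac18-\frac1{20})>\frac1{30}$. Also, $b_i\geq\omega/80$ for some $i$. Together with \eqref{eq:far}, this yields the contradiction
\[
(g(s),\xi)\leq\frac\omega{3000}-\frac\omega{2400}+o(\omega)<0.
\]
So the center of gravity of $L_s^\lambda$ is $o$, and Lemma~\ref{lem:smooth}(b) gives $K'$. If $L_s$ is a ball centered at $o$, we take instead a nearby ellipsoid with three different axes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
The body $K$ lies in a $\|\cdot\|$-ball of radius at most $156$ that touches it at $x^*$. Consider a cut parallel to the common tangent plane, of small depth $\delta$. Its cap has $\|\cdot\|$-diameter $\lambda\leq C\sqrt\delta$, and since $E\subset K$, it contains a translate of $c\delta E$. So its volume is at least $c\delta^2\lambda\vol K\geq c\lambda^5\vol K$. Let $\Delta$ be the cap of this kind with volume $\omega\vol K$, and let $t=\max_{z\in\Delta}|z|$. Then $\Delta$ has $\|\cdot\|$-diameter at most $C\omega^{1/5}$. The boundary of its shadow is a convex spherical curve, and its length is at most
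\begin{equation}\label{eq:rim}
\min\{2\pi,\,C\omega^{1/5}a_1/t\}.
\end{equation}

If $E$ is thin, let $\Omega$ be the shadow of $\Delta$, and let $K_s$ be given by parallel cuts that grow to $\Delta$. As cells we take at most $C\omega^{-3/10-\eps}$ arcs of length at most $\min\{\sigma,1\}$ that cover $\bd\Omega$. The assertions are then immediate.

From now on, $E$ is not thin. Put
\[
\Lambda=ca_3/t,\qquad w=\omega^{-1/6-\eps}\sigma,\qquad k=\lceil\omega^{-1/6-2\eps}\rceil.
\]
Then $\sigma=o(w)$, $w=o(k\sigma)$ and $w=o(\Lambda)$. We use coordinates given by central projection to the tangent plane of $\Sph$ at $x^*/|x^*|$. In them geodesics are straight lines, and we set $\Omega=[-2\Lambda,2\Lambda]^2$. The gauge function of $K$ is $1$-Lipschitz with respect to $\|\cdot\|$, and $\|z\|\leq|z|/a_3$. So if the constant in $\Lambda$ is small, then (i) holds, $r\geq t/2$ on $\Omega$, and the coordinates are nearly isometric there. The shadow of $\Delta$ lies in $[-\Lambda/4,\Lambda/4]^2$.

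Let $I\subset I_0=[\Lambda/2,\Lambda]$ be an interval. A \emph{$\delta$-crossing} of $I$ is an arc of a trajectory in the rectangle $I\times[-\Lambda,\Lambda]$ that joins the two vertical sides, has only its endpoints on them, and along which $u$ increases by at most $\delta$. Crossings do not cross each other, so they are ordered from bottom to top. Let $J(I,\delta)$ be the largest number of $\delta$-crossings at mutual distances greater than $\sigma$.

There are $J(I,\delta)$ segments of length at most $\sigma$ in the rectangle, called \emph{blockers}, that together meet all $\delta$-crossings. By compactness, it suffices to show this for a finite family of crossings. Take the lowest member, and the highest one within distance $\sigma$ of it. A shortest segment joining these two meets all members between them. Remove these members and repeat. The lowest members in the successive steps are more than $\sigma$ apart, which proves the assertion.

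\emph{Case 1}, $J(I_0,w^2)\leq\omega^{-\eps}k$, and the same holds after each rotation of the coordinates by a multiple of $\pi/2$.

We use the parallel cuts that grow to $\Delta$. The cells are the blockers of the four rectangles, and arcs of length at most $w$ that cover the boundary of the shadow of $\Delta$. By \eqref{eq:rim}, we need at most $C\omega^{-2/15}$ arcs. So there are $o(k_0)$ cells.

Suppose that the trajectory of $x\notin\Omega$ first meets the shadow at $y$. If $u(y)\geq u(x)+w^2$, then the arc containing $y$ satisfies (iii). Otherwise the trajectory contains an earlier $w^2$-crossing of one of the four rectangles, so it meets a blocker before reaching $y$.

\emph{Case 2}, after a rotation, $J(I_0,w^2)>\omega^{-\eps}k$.

In this case we cut along a bundle of crossings instead. Start with $(I,\delta)=(I_0,w^2)$, and divide $I$ into five equal consecutive parts $I_1,\ldots,I_5$. If $J(I_i,4\delta)>\omega^{-\eps}J(I,\delta)$ for $i=1$ or $i=5$, replace $(I,\delta)$ by $(I_i,4\delta)$ and repeat. Since $J<1/\omega$, this stops after at most $1/\eps$ steps. We arrive at
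\[
|I|\geq c\Lambda,\quad w^2\leq\delta\leq Cw^2,\quad J=J(I,\delta)>\omega^{-\eps}k,\quad J(I_1,4\delta),\,J(I_5,4\delta)\leq\omega^{-\eps}J.
\]
Fix $J$ $\delta$-crossings of $I$ at mutual distances greater than $\sigma$, and call them \emph{strands}. Divide them into consecutive groups of $3k$, discarding the remainder. The part of the rectangle between the first and the last strand of a group is a \emph{band}. There are at least $J/(4k)$ disjoint bands, and each blocker for the $4\delta$-crossings of $I_1$ or $I_5$ meets at most one of them. So some band $B$ has area $o(\Lambda^2)$ and meets at most $C\omega^{-\eps}k=o(k_0)$ of these blockers. The blockers that meet $B$ are our cells.

The convexity of $K$ means that $\nabla^2u\leq\mathrm{Id}+\nabla u\otimes\nabla u$. The angle between $y$ and the outer normal $\nu(y)$ at $r(y)y$ is $\vartheta(y)=\arctan|\nabla u(y)|$. Thus $\vartheta$ increases at rate at most $1$ along a trajectory parametrized by arc length. Let $y$ be a point of a strand over $I_2\cup I_3\cup I_4$. Following the strand backwards from $y$, which is possible for a length much greater than $\sqrt\delta$, we obtain
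\begin{equation}\label{eq:flat}
\vartheta(y)\leq\sqrt{2\delta}\leq Cw.
\end{equation}

For each of the $k$ middle strands $\gamma$ of $B$, choose a subarc $\gamma^*$ that lies over $I_3$ and joins the two sides of $I_3\times[-\Lambda,\Lambda]$. Let $K_s$ be the intersection of $K$ with all half spaces
\[
\big\{z:\langle z,\nu(y)\rangle\leq e^{-4s\delta}\max\nolimits_\gamma r\big\},\qquad y\in\gamma^*.
\]
These are $k$ connected families of cuts of depth at most $4\delta$, and $K_0=K$. By \eqref{eq:flat}, for $s=1$ the cut belonging to $y$ lowers $u(y)$ by at least $\delta$.

We show that the shadow of this cut lies in the interior of $B$, within distance $|I|/10$ of $y$. Let $z$ be a point of the shadow at distance at most $|I|/10$ from $y$. We use \eqref{eq:thales} with $\nu=\nu(y)$. Together with \eqref{eq:flat}, it shows that every point $q$ of a strand with $|\bar q|\leq|\bar z|$ satisfies
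\[
\frac{|\bar z|^2}4-\Big|\bar q-\frac{\bar z}2\Big|^2=\langle\bar z-\bar q,\bar q\rangle\leq C(w^2+w|\bar z|).
\]
Hence no strand meets the disk $D$ with center $\bar z/2$ and radius $|\bar z|/2-Cw$, which is empty if this number is negative. As $|\bar y|\leq Cw$, the segment $[y,z]$ meets strands only within $Cw$ of its endpoints. So it meets at most $Cw/\sigma=o(k)$ strands, and cannot reach the two strands bounding $B$. If $z$ were at distance exactly $|I|/10$ from $y$, then $D$ would lie in $B$ and have area at least $c\Lambda^2$, which is impossible. Since the shadow is convex, our assertion follows. In particular, the shadows miss the blockers.

To verify (iii), suppose that the trajectory of $x\notin\Omega$ first meets one of the shadows at $y$. If $u(y)\geq u(x)+4\delta$, then $u_{K_s}\geq u(x)$ on the whole trajectory. Otherwise, follow the trajectory backwards from $y$. It cannot cross a strand, so it leaves $B$ through a vertical side. Thus it contains a $4\delta$-crossing of $I_1$ or $I_5$ lying in $B$, and it meets one of our cells before reaching $y$.

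It remains to estimate the volume. On a vertical line over $I_3$, choose one point of each arc $\gamma^*$. These $k$ points are more than $\sigma$ apart and lie in a segment of length at most $1$. So at least $k/3$ of them are followed by another one within distance $3/k$. Along a geodesic we have $\ddot u\leq1+\dot u^2$. By \eqref{eq:flat}, this gives $|\dot u|\leq C(1/k+w)$ between two such points. Our parameters satisfy $\sigma(1/k+w)=o(\delta)$. Therefore, on the segment of length $\sigma$ above each of these points $y$,
\[
u\geq u(y)-o(\delta),\qquad u_{K_1}\leq u(y)-\delta+C\sigma w=u(y)-\delta+o(\delta).
\]
So $u$ is lowered by at least $\delta/2$ on a set of area at least $ck\sigma\Lambda$. Finally, $\vol K\leq Ca_1^2a_3$ and $\Lambda\geq ca_3/a_1$, and hence
\[
\frac{\vol(K\setminus K_1)}{\vol K}\geq\frac{ck\sigma\Lambda w^2t^3}{\vol K}\geq c\,\omega^{1-\eps}\frac{a_1^3\Lambda}{\vol K}\geq c\,\omega^{1-\eps}\geq\omega.\qedhere
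\]
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\subsection{Partial robustness and monotonicity}

\begin{rem}
We have used the definition of robustness in \cite{DL}, which asks for a decrease of the total number of equilibria. In \cite[Section 6]{DL} this quantity is also identified with the smaller of two partial robustnesses, obtained by asking for a decrease of $S$ or of $U$ alone. If the other number is allowed to grow, then the two notions differ. For the solid in Theorem~\ref{thm:lower} with $(S,U)=(n,2)$, a single plane cut of volume $O(n^{-2})$ merges two neighboring dimples and decreases the number of stable points with respect to $o$. Decreasing the total number requires a volume of order $n^{-5/3}$.
\end{rem}

\begin{rem}
Conjecture 4 of \cite{DL} says that the robustness of a class does not increase with $S$ and $U$. By Theorem~\ref{thm:external}, the analogous statement for external robustness is true up to a constant factor.
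\end{rem}

\subsection{Open questions}

Corollary~\ref{cor:main} gives the order of the maximal robustness for given $N$, and the order of $\rho_{S,U}$ for $S\geq U^{6/5}$. In the other classes our bounds for the full problem do not match. In particular, for fixed $S$ we know only that $cU^{-2}\leq\rho_{S,U}\leq C_\eps U^{-12/7+\eps}$.

\begin{prob}
Find the order of $\rho_{2,n}$. Can the displacement of the center of gravity make it larger than $\rex_{2,n}$ by a power of $n$?
\end{prob}

We have not tried to optimize the constants, and our results do not address the small classes, such as those of the Platonic solids.

\begin{prob}
Does $n^{5/3}\rho_{n,2}$ converge as $n\to\infty$?
\end{prob}

Both upper bounds rely on the fact that trajectories on a surface separate it. This fails in higher dimensions.

\begin{prob}
For $d\geq4$, find the order of the maximal robustness of convex bodies in $\mathbb R^d$ with $N$ equilibrium points.
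\end{prob}

\end{document}
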